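\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\soc}{\mathrm{sc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\title{Near-Optimal Verifiably Truthful Mechanisms by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei and Procaccia proved that a universally truthful randomized decision tree of polynomial size can locate a facility on the line with expected social cost within a factor of $1+\epsilon$ of the optimum. How much probability theory does this take? We show that counting sequences of coin tosses is enough. For every odd $k$ and every number of agents, the median of $k$ independent draws has approximation ratio at most $1+1/\sqrt{k}$. The proof of this bound takes two paragraphs, and it uses no concentration inequality, no limit, and no separate treatment of unlucky samples.
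\end{abstract}

\section{Introduction}

A mechanism is \emph{truthful} if no agent can gain by lying about its private information. This guarantee is more convincing when the agents can check it themselves. Br\^anzei and Procaccia~\cite{BP} studied such checks for the problem of locating a facility on the line~\cite{PT}. They wrote mechanisms as decision trees, and showed that truthfulness can be verified in time polynomial in the size of the tree and the number $n$ of agents. Small trees come at a price: the best deterministic truthful trees of polynomial size approximate the social cost only to a factor of $\Theta(n/\log n)$. Their main theorem~\cite[Theorem~6]{BP} shows that randomization removes almost all of this loss. \emph{For each fixed $0<\epsilon<1/10$ and all $n$, some universally truthful randomized decision tree, of size polynomial in $n$, has approximation ratio at most $1+\epsilon$ for the social cost.}

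The mechanism behind the theorem returns the median of a random sample. Why should its \emph{expected} cost be low? The natural answer is that the sample median is usually close in rank to the true median. But an unlucky sample can cost $n-1$ times the optimum, so the original proof has to push the probability of such samples below $\epsilon/n$ and account for them separately.

Our goal is a proof in which this distinction never arises. We prove the full theorem from first principles; the works cited below are credited for ideas, and none of their results is assumed.

\subsection{Our Approach and Results}
\label{subsec:res}

The proof has three steps.

\begin{enumerate}
\item[I] \emph{Specifying the mechanism} (\S\ref{sec:step1}). We draw an odd number $k$ of agents \emph{with} replacement and return the median. Since $k$ depends only on $\epsilon$, the tree can list all $n^k$ samples and simply sort each one.

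\item[II] \emph{Establishing truthfulness} (\S\ref{sec:step2}). The usual argument for the median works even if an agent is drawn several times.

\item[III] \emph{Bounding the social cost} (\S\ref{sec:step3}). We cut the line at a point, so that the sample median acts as a majority vote between the two sides. Counting the ways in which the smaller side can win shows that each cut loses a factor of at most $1+1/\sqrt{k}$.
\end{enumerate}

Figure~\ref{fig:summary} compares this proof with the original one. Our trees do not need the \emph{parameters} that were introduced in~\cite{BP} to describe sampling concisely. If parameters are allowed, the size of our tree becomes independent of $n$.

\begin{figure}[t]
\centering
\small
\begin{tabular}{|l||c|c|}
\hline
 & Original proof~\cite{BP} & This paper\\
\hline\hline
Sample size & $\Theta(\log(n/\epsilon)/\epsilon^2)$ & less than $1/\epsilon^2+2$\\
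\hline
Probabilistic tools & stochastic domination, Chernoff, union bound & counting\\
\hline
Unlucky samples & bounded separately & no separate case\\
\hline
Median subroutine & linear-time selection~\cite{BFPRT} & insertion sort\\
\hline
Parameters & used & not needed\\
\hline
\end{tabular}
\caption{The two proofs, as outlined in \S\ref{subsec:res}.}
\label{fig:summary}
\end{figure}

\subsection{Related Work}

The idea of returning a sample median is taken from~\cite{BP}. That a sample of constant size suffices is also known. Anagnostides, Fotakis, and Patsilinakos~\cite{AFP} showed that $\Theta(1/\epsilon^2)$ agents are enough, by combining a sensitivity property of the social cost with an analysis of the rank of the sample median. Brustle et al.~\cite{BFPV} treat metric spaces of bounded dimension; on the line, their bound is $O(\log(1/\epsilon)/\epsilon^2)$ agents.

The work of Meir, Sandomirskiy, and Tennenholtz~\cite{MST} is closest to our Step~III. They show that a random committee of $k$ distinct voters, deciding binary issues by majority, has approximation ratio at most $1+6e^{-1/2}/\sqrt{k}\approx 1+3.64/\sqrt{k}$. They reduce to a single issue, much as we reduce to a single cut, and arrive at the same expression $p+(1-2p)q$ for its cost. To bound it, they apply Hoeffding's inequality to the hypergeometric distribution and give an additional argument for small minorities. With independent draws, this expression also governs the asymptotic error of the $k$-nearest neighbor classifier. There, Devroye~\cite{Dev} determined the sharp asymptotic constant, and a textbook bound of $1+\sqrt{8/k}$, for $k\ge 10$, is derived from Chernoff's inequality in~\cite[Chapter~19]{SB}. Thus the order of magnitude in our Lemma~\ref{lem:count} is known. What we offer is a direct count that covers all $p$ and all odd $k$ at once.

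The individual ingredients are classical. The truthfulness argument is the standard one for the median; see Moulin~\cite{Mou}. Writing distances as sums of cuts is a basic technique~\cite{DL}, which Fain et al.~\cite{FGMS} used to analyze medians of three points. The count is adapted from the textbook proof of error reduction for randomized algorithms~\cite[Lemma~10.5]{Sip}. Our observation is that, for an odd number of trials, this count has a spare factor of $p$, which is exactly what a multiplicative guarantee requires.

\section{Step I: Specifying the Mechanism}
\label{sec:step1}

\subsection{The Model}

We work in the model of~\cite{BP}. The agents $N=\{1,\ldots,n\}$ have locations $\vx=(x_1,\ldots,x_n)\in\mathbb{R}^n$. A facility at $y\in\mathbb{R}$ costs agent $i$ the distance $|x_i-y|$. The \emph{social cost} and its optimal value are
\[
\soc(\vx,y)=\sum_{i\in N}|x_i-y|
\qquad\text{and}\qquad
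\soc^*(\vx)=\min_{y\in\mathbb{R}}\soc(\vx,y).
\]

A \emph{deterministic decision tree} is a binary tree in which each internal node compares two reported locations, and each leaf outputs a fixed convex combination of the reports. A \emph{randomized decision tree} has a chance node at its root, which picks one of finitely many deterministic trees with fixed probabilities. The \emph{size} of a tree is its number of nodes.

\subsection{The Tree}

Let $k=2m+1$ be an odd positive integer. The mechanism $\M_k$ draws agents $i_1,\ldots,i_k$ independently and uniformly from $N$. It returns the median, that is, the $(m+1)$-st smallest entry, of the list $x_{i_1},\ldots,x_{i_k}$. Repetitions are kept, so $k$ may exceed $n$.

To write $\M_k$ as a tree, give the root one edge of probability $n^{-k}$ for each tuple $(i_1,\ldots,i_k)\in N^k$. Below that edge, run insertion sort on the list and output the middle entry. The $j$-th entry is compared with the $j-1$ sorted entries, from left to right, until it meets one that is at least as large or reaches the end. This has $j$ possible outcomes, so the subtree has $k!$ leaves and $2\cdot k!-1$ nodes. The total size is $1+n^k(2\cdot k!-1)\le 2(kn)^k$. We have shown the following.

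\begin{lemma}
\label{lem:size}
$\M_k$ is represented by a randomized decision tree of size at most $2(kn)^k$.
\end{lemma}

\section{Step II: Establishing Truthfulness}
\label{sec:step2}

A deterministic tree is \emph{truthful} if no agent can move the facility closer to its true location by changing its report, whatever the others report. A randomized tree is \emph{universally truthful} if every deterministic tree that the root may pick is truthful.

\begin{lemma}
\label{lem:truth}
$\M_k$ is universally truthful.
\end{lemma}

\begin{proof}
Fix the sample, an agent $i$, and the other agents' reports. Let $y$ be the outcome when $i$ reports its true location $x_i$. If $x_i=y$, there is nothing to gain. If $x_i<y$, then at least $m+1$ entries of the list are at least $y$, and none of them belongs to $i$. These entries are unaffected by $i$'s report, so the median stays at least $y$. The case $x_i>y$ is symmetric.
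\end{proof}

\section{Step III: Bounding the Social Cost}
\label{sec:step3}

We can now state the main result. For fixed $\epsilon$ its size bound is a polynomial in $n$, so it contains the theorem of Br\^anzei and Procaccia.

\begin{theorem}
\label{thm:main}
Let $n\ge 1$ and $\epsilon>0$, and let $k$ be the smallest odd integer with $k\ge 1/\epsilon^2$. Then $\M_k$ is a universally truthful randomized decision tree of size at most $2(kn)^k$, and for every $\vx\in\mathbb{R}^n$,
\[
\E\big[\soc(\vx,\M_k(\vx))\big]\le\Big(1+\frac{1}{\sqrt{k}}\Big)\soc^*(\vx)\le(1+\epsilon)\,\soc^*(\vx).
\]
\end{theorem}

For intuition, suppose that a fraction $p\le 1/2$ of the agents is located at $1$ and the rest at $0$. The optimal cost per agent is $p$. If the minority wins the sample, which happens with some probability $q$, the cost rises by $1-2p$. So we need $(1-2p)q$ to be small compared with $p$.

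\begin{lemma}
\label{lem:count}
Toss $k=2m+1$ independent coins, each showing heads with probability $p\le 1/2$. The probability $q$ of at least $m+1$ heads satisfies $(1-2p)\,q\le p/\sqrt{k}$.
\end{lemma}

\begin{proof}
Exactly half of the $2^k$ sequences, namely $4^m$ of them, have more heads than tails. Since $p\le 1-p$, each of these has probability at most $p^{m+1}(1-p)^m$. Put $u=(1-2p)^2$, so that $4p(1-p)=1-u$. Then $q\le p(1-u)^m$, and
\[
(1-2p)\,q\;\le\;p\sqrt{u(1-u)^{k-1}}\;\le\;\frac{p}{\sqrt{k}},
\]
because $ku(1-u)^{k-1}$ is one term in the binomial expansion of $(u+(1-u))^k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Size and truthfulness are Lemmas~\ref{lem:size} and~\ref{lem:truth}. Each $t\in\mathbb{R}$ cuts the line into two sides, $(-\infty,t]$ and $(t,\infty)$. Let $c_t(y)$ be the fraction of agents on the side that does not contain $y$. The cuts that separate $x_i$ from $y$ form an interval of length $|x_i-y|$, so
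\begin{equation}
\label{eq:cuts}
\soc(\vx,y)=n\int_{-\infty}^{\infty}c_t(y)\,dt .
\end{equation}
Fix $t$. Call the side with fewer agents the \emph{minority side}, breaking ties arbitrarily, and let $p\le 1/2$ be the fraction of agents on it. Then $c_t(y)=1-p$ if $y$ is on the minority side, and $c_t(y)=p$ otherwise. In particular, an optimal location $y^*$ has $c_t(y^*)\ge p$. The sample median is on the minority side exactly when at least $m+1$ of the draws are, and this has the probability $q$ of Lemma~\ref{lem:count}. Hence
\[
\E\big[c_t(\M_k(\vx))\big]=p+(1-2p)\,q\le\Big(1+\frac{1}{\sqrt{k}}\Big)p\le\Big(1+\frac{1}{\sqrt{k}}\Big)c_t(y^*).
\]
The expectation is a finite sum, so integrating over $t$ and applying~\eqref{eq:cuts} completes the proof.
\end{proof}

The factor $n^k$ in the size comes only from listing the samples. The following supplement, which is not needed for Theorem~\ref{thm:main}, removes it. The definition of parameters and the proof are in the appendix.

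\begin{theorem}
\label{thm:compact}
For all $n$ and all odd $k$, the mechanism $\M_k$ is represented by a randomized decision tree with parameters of size at most $2k^{2k}$.
\end{theorem}

\section{Discussion}

The constant in $1+1/\sqrt{k}$ was chosen for simplicity. It is exact for $k=1$, where $\M_1$ is the random dictator and the ratio tends to $2$ as $n$ grows. For large $k$, Devroye's analysis~\cite{Dev} shows that the best constant in Lemma~\ref{lem:count} tends to $0.3399\ldots$, so the order $1/\sqrt{k}$ is correct for this mechanism. As in~\cite{BP}, our size bounds are exponential in $1/\epsilon^2$.

The proof is short because of the factor $p$ in the bound $q\le p\,(4p(1-p))^m$. A small minority at a distant location is precisely what makes an unlucky sample expensive. But the optimal solution also pays for that minority, in proportion to $p$, at every cut between it and the other agents. Comparing the two costs one cut at a time therefore accounts for lucky and unlucky samples together.

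\appendix

\section{Trees with Parameters}

The full model of~\cite{BP} allows a subtree below the root to contain \emph{parameters} $z_1,\ldots,z_s$ in place of reported locations. When that subtree is picked, the parameters are bound to the reports of $s$ distinct agents who do not otherwise appear in it. These agents are drawn from a distribution specified with the subtree.

\medskip
\noindent\textbf{Theorem~\ref{thm:compact}} (restated):
\emph{For all $n$ and all odd $k$, the mechanism $\M_k$ is represented by a randomized decision tree with parameters of size at most $2k^{2k}$.}

\begin{proof}
A tuple $(i_1,\ldots,i_k)\in N^k$ partitions the positions $\{1,\ldots,k\}$ into blocks that hold the same agent. Number the blocks by their smallest elements. The tuples that induce a given partition with $s\le n$ blocks correspond bijectively to the $n(n-1)\cdots(n-s+1)$ ordered choices of $s$ distinct agents.

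Give the root one edge for each such partition, with probability $n(n-1)\cdots(n-s+1)/n^k$. Below it, place the insertion sort tree of \S\ref{sec:step1}, using $z_b$ for every position in block $b$. Bind the parameters to a uniformly random ordered choice of $s$ distinct agents. Each tuple in $N^k$ then arises with probability $n^{-k}$, so the mechanism is $\M_k$. There are at most $k^k$ partitions, so the size is at most $1+k^k(2\cdot k!-1)\le 2k^{2k}$.
\end{proof}

\end{document}
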